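\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}

\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\zZ{\mathbb{Z}}
\def\rR{\mathbb{R}}
\def\fw{\mathrm{fw}}
\def\Minf{M^{\infty}}
\def\Qinf{Q^{\infty}}

\title{Essentially 3-connected maps, flips,\\ and the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maps of genus $g\geq 1$ on $n$ marked vertices index the cells of a classical contractible complex, whose skeleton is the flip graph of triangulations with loops and multiple edges allowed. We determine how much of this topology survives under connectivity conditions. The essentially $3$-connected maps form a deformation retract, for all $g$ and $n$. Those of face-width at least $r$ form a $k$-connected subcomplex as soon as $n\geq Cr^2(g+k)$, with $C$ an absolute constant. For $r=3$ the vertices of this subcomplex are the simplicial triangulations, and the case $k=0$ is Negami's theorem on diagonal flips. It follows that, for $n\geq Cg$ with a larger constant, all relations between flips of simplicial triangulations come from squares and pentagons. Moreover the finite complex of labelled polyhedral maps has the fundamental group of the moduli space $\cM_{g,n}$, and its integral homology in a range of degrees linear in $n$. On the torus we show that a linear range is the best possible.
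\end{abstract}

\section{Introduction}
Maps on surfaces are both objects to be counted and the cells of a model for the moduli space of curves. Given $n$ points on a surface of genus $g$, the maps having these points as vertices index the cells of a contractible complex~\cite{Harer,Penner,Hatcher}, which we call the \emph{flip complex}. Its vertices are the triangulations, its edges are the flips, and its $2$-cells are squares and pentagons. This fact underlies the formula of Harer and Zagier~\cite{HZ} and the work of Kontsevich~\cite{Kon}, and its proofs rely on allowing loops and multiple edges. In graph theory and in mesh processing, on the other hand, one imposes connectivity conditions, and works with simplicial triangulations or polyhedral maps. Bijective combinatorics has singled out an intermediate notion, where the condition bears on the universal cover: Bonichon, Fusy and L\'ev\^eque~\cite{BFL} showed that the planar bijection for $3$-connected maps~\cite{FPS} has a counterpart for \emph{essentially} $3$-connected maps on the torus (see also~\cite{FL} for girth conditions).

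However, little is known about the topology of these restricted families. Wagner~\cite{Wagner} proved that the simplicial triangulations of the sphere with $n$ vertices are connected by flips. Negami~\cite{Neg94} extended this to every surface for $n$ large. The result also holds up to isotopy~\cite{NO}, and a number of vertices linear in the genus is enough~\cite{Neg99,King}. We know of no result beyond path-connectedness in this setting, not even a description of the relations between flips (such descriptions exist for planar point sets~\cite{LMW}, and for spheres when the number of vertices may vary~\cite{Gai}).

In this article we obtain results in all degrees and in every positive genus. We show in Theorem~\ref{theo:retract} that the essentially $3$-connected maps form a deformation retract of the flip complex, so that the family of~\cite{BFL} is itself a model for moduli space. Our main result, Theorem~\ref{theo:main}, is that the maps which moreover have face-width at least $r$ form a $k$-connected\footnote{For a topological space, $k$-connected means non-empty with trivial homotopy groups up to degree $k$.} complex once $n\geq Cr^2(g+k)$. The consequences for simplicial triangulations and for enumeration are given in Sections~\ref{sec:moduli} and~\ref{sec:counting}. We show in Section~\ref{sec:sharp} that the dependence on $r$, and on the torus the dependence on $k$, have the right order. We do not determine the exact connectivity, and our constant is far from optimal.

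Theorem~\ref{theo:retract} is proved in Section~\ref{sec:retract} by pairing cells as in discrete Morse theory~\cite{Forman}. It is an analogue for maps of Willwacher's theorem on the triconnected graph complex~\cite{Wil}, and it is close in spirit to the geometric results of~\cite{Lam,FP} on convex polyhedral surfaces. Theorem~\ref{theo:main} is proved in Section~\ref{sec:main} with variants of Hatcher's flow~\cite{Hatcher}. As in Negami's proof, one needs to free a vertex by a contraction, but this must now be done continuously in families. The required statement is proved in Section~\ref{sec:spare}. It strengthens, up to the constant, the recent bound $O(r^2g)$ of Delecroix, Fontaine and de Mesmay~\cite{DFM} on the size of irreducible triangulations of face-width $r$. Like them we use the smoothings of medial curves, which go back to Steinitz and Schrijver~\cite{Sch}.

\section{Preliminaries on maps}\label{sec:defs}
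Throughout, $S$ is a closed oriented surface of genus $g\geq1$ and $P\subset S$ is a set of $n\geq 1$ \emph{marked points}. An \emph{arc} is a simple path or loop that meets $P$ exactly at its ends, other than a loop bounding a disk with no marked point inside. Arcs are considered up to isotopy relative to $P$, and are \emph{compatible} if they can be drawn with disjoint interiors. An \emph{arc system} is a non-empty set of pairwise compatible arcs. A marked point incident to none of them is \emph{isolated}. A \emph{map} is an arc system that cuts $S$ into open disks containing no marked point. These are the usual maps with vertex-set $P$ and all faces of degree at least $3$, up to isotopy.

We write $\Minf$ for the lift of a map $M$ to the universal cover of $S$, which is a plane. We say that $M$ is \emph{essentially $3$-connected} if $\Minf$ is simple and $3$-connected. The \emph{angular map} $Q$ of $M$ has a white \emph{node} for each vertex of $M$, a black node for each face, and an edge for each corner. Each edge $e$ of $M$ lies in a quadrangular face of $Q$. We call $e$ the \emph{white diagonal} of this face, and the dual edge $e^*$ its \emph{black diagonal}. It is known~\cite{RV,BFL} that $M$ is essentially $3$-connected iff every cycle of length at most $4$ in $\Qinf$ bounds a face. Any other such cycle encloses a white node, as otherwise it would enclose an empty loop or two isotopic edges. Hence:

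\begin{claim}\label{claim:angular}
A map is essentially $3$-connected iff no cycle of length at most $4$ in $\Qinf$ encloses a white node. Every cycle of length $2$ in $\Qinf$ encloses a white node.
\end{claim}

The \emph{face-width} $\fw(G)$ of a graph drawn on $S$ is the least number of times that a non-contractible closed curve meets $G$. It does not increase when an edge is deleted or contracted. It is not affected by isolated vertices, empty loops or doubled edges. For a map, it is half the length of a shortest non-contractible cycle of $Q$, and for a triangulation it is the length of a shortest non-contractible cycle. A map is \emph{polyhedral} if it is essentially $3$-connected with face-width at least $3$. The polyhedral triangulations are the simplicial ones. We refer to~\cite{MT} for these notions.

The maps containing a map $M$ with $m$ edges are obtained by dissecting its faces. They form the face poset of a product of associahedra, of dimension $6g-6+3n-m$. These polytopes are the cells of a regular cell complex, the \emph{flip complex} $\cF(S,P)$. The only deep fact that we need about arcs is the following.

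\begin{theorem}[\cite{Harer,Hatcher}]\label{theo:arc}
Let $\Sigma$ be a compact connected orientable surface, not a sphere, with a non-empty finite set of marked points meeting every boundary component. The simplicial complex of systems of arcs not parallel to a boundary segment is contractible, unless $\Sigma$ is a disk with no marked point inside.
\end{theorem}

A family $\cU$ of arc systems is \emph{increasing} if it is closed under adding arcs. A \emph{weighting} is a non-negative function on arcs whose support is an arc system. We let $|\cU|$ be the space of weightings with support in $\cU$, with the weak topology. It retracts by deformation onto the order complex of $\cU$, seen inside the barycentric subdivision of the complex of arcs.

\begin{lemma}\label{lem:fill}
If $\cU$ is increasing, then the inclusion in $\cU$ of the poset of maps belonging to $\cU$ is a homotopy equivalence.
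\end{lemma}
\begin{proof}
Remove the systems that are not maps, by increasing number of arcs. When $G$ is removed there is nothing left below it. The systems above it form the face poset of the join of the complexes of arcs of the pieces of $S$ cut along $G$. One of these pieces is not an empty polygon, so the join is contractible by Theorem~\ref{theo:arc}. Hence the removal preserves the homotopy type.
\end{proof}

Taking all arc systems, we recover the fact that $\cF(S,P)$ is contractible.

\section{Main results}
For $r\geq 1$, we let $\cF_r(S,P)$ be the subcomplex of $\cF(S,P)$ formed by the essentially $3$-connected maps of face-width at least $r$. Thus $\cF_1$ consists of all essentially $3$-connected maps, and $\cF_3$ of the polyhedral maps. A cell belongs to $\cF_r$ iff all its vertices do (see the end of Section~\ref{sec:retract}). In particular the skeleton of $\cF_3$ is the flip graph of simplicial triangulations.

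\subsection{Connectivity of the complexes $\cF_r$}

\begin{theorem}\label{theo:retract}
For $r\geq 1$, the complex $\cF_r(S,P)$ is a deformation retract of the subcomplex of $\cF(S,P)$ formed by all maps of face-width at least $r$. In particular, the complex $\cF_1(S,P)$ of essentially $3$-connected maps is contractible for all $g,n\geq1$.
\end{theorem}

\begin{theorem}\label{theo:main}
Let $r\geq 2$, $k\geq 0$ and $C=3\cdot10^5$. If $n\geq Cr^2(g+k)$, then $\cF_r(S,P)$ is $k$-connected.
\end{theorem}

We prove Theorem~\ref{theo:retract} in Section~\ref{sec:retract}, and Theorem~\ref{theo:main} in Sections~\ref{sec:main} and~\ref{sec:spare}.

\subsection{Link between simplicial triangulations and moduli space}\label{sec:moduli}
Let $\Gamma_{g,n}$ be the group of isotopy classes of orientation-preserving homeomorphisms of $S$ fixing each marked point. The quotient $\cX_{g,n}=\cF_3(S,P)/\Gamma_{g,n}$ is a finite complex, with one cell for each oriented polyhedral map of genus $g$ on $n$ labelled vertices.

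\begin{corollary}\label{cor:moduli}
Let $k\geq 1$ and $n\geq 9C(g+k)$.
\begin{enumerate}
\item Any two simplicial triangulations of $S$ with vertex-set $P$ are related, up to isotopy, by flips through simplicial triangulations. Any two such sequences of flips are related by cancellations, commutations and pentagon relations, involving only simplicial triangulations.
\item We have $\pi_1(\cX_{g,n})\simeq\Gamma_{g,n}$, and $H_i(\cX_{g,n};\zZ)\simeq H_i(\cM_{g,n};\zZ)$ for all $i\leq k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first item says that $\cF_3$ is connected and simply connected. An element of $\Gamma_{g,n}$ preserving a polyhedral map fixes each oriented edge, since the graph is simple, hence is trivial. So $\Gamma_{g,n}$ acts freely on the $k$-connected complex $\cF_3$. The quotient then has fundamental group $\Gamma_{g,n}$, and the homology of this group up to degree $k$. Finally $\cM_{g,n}$ is a $K(\Gamma_{g,n},1)$, because $n>2g+2$.
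\end{proof}

The same statements hold for triangulations with no non-contractible cycle shorter than $r\geq3$, when $n\geq Cr^2(g+k)$.

\subsection{Counting rooted essentially $3$-connected maps}\label{sec:counting}
Let $t_g(n,m)$ be the number of rooted essentially $3$-connected maps of genus $g$ with $n$ vertices and $m$ edges, up to orientation-preserving homeomorphism.

\begin{corollary}
For $g,n\geq 1$ we have, with $B_{2g}$ the Bernoulli number,
\[
\sum_m(-1)^m\frac{t_g(n,m)}{2m}=\frac{(2g+n-3)!\,(2g-1)}{n!\,(2g)!}\,B_{2g}.
\]
\end{corollary}
\begin{proof}
The group $\Gamma_{g,n}$ acts on the contractible complex $\cF_1$ with finite stabilizers and finitely many orbits. So its Euler characteristic is the sum over orbits of cells of $(-1)^{\dim}/|\mathrm{Stab}|$, which is $n!\sum_m(-1)^{n-m}t_g(n,m)/(2m)$. By~\cite{HZ} it also equals $(-1)^n(2g+n-3)!\,(2g-1)B_{2g}/(2g)!$.
\end{proof}

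For $g=1$ the right-hand side is $1/(12n)$. The coefficients computed bijectively in~\cite{BFL} provide a check for $n=1,2,3$:
\[
\tfrac14-\tfrac16=\tfrac1{12},\qquad
-\tfrac16+\tfrac{11}8-\tfrac{20}{10}+\tfrac{10}{12}=\tfrac1{24},\qquad
-\tfrac{20}{10}+\tfrac{146}{12}-\tfrac{329}{14}+\tfrac{300}{16}-\tfrac{97}{18}=\tfrac1{36}.
\]

\subsection{Sharpness of the range}\label{sec:sharp}
A simplicial triangulation with $n$ vertices has a non-contractible cycle of length at most $\sqrt{2n}$~\cite{AH}. So for $r\geq 3$ the complex $\cF_r$ is empty when $n<r^2/2$, and the factor $r^2$ is needed. The linear dependence on $k$ is needed as well.

\begin{proposition}
If $g=1$, $r\geq 2$ and $n$ is prime, then $\cF_r(S,P)$ is not $\lfloor 3n/2\rfloor$-connected.
\end{proposition}
\begin{proof}
An essentially $3$-connected map has at least $3n/2$ edges, so $\cF_r$ has dimension at most $3n/2$. It is thus enough to show that $\cF_r$ is not contractible. Take $S=\rR^2/(n\zZ\times\zZ)$, with $P$ the image of $\zZ^2$. The translation by $(1,0)$ has order $n$. If $\cF_r$ were contractible, then by Smith's theorem~\cite[Ch.~III]{Bredon} the fixed set of this translation would be non-empty and connected.

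The fixed set is the order complex of the invariant maps in $\cF_r$. Drawing arcs as geodesics for an invariant hyperbolic metric on $S\setminus P$, we see that these are lifts of one-vertex maps on $\rR^2/\zZ^2$. Such a map consists of two or three arcs whose slopes are pairwise neighbours in the Farey graph. None is vertical, since a vertical arc lifts to a non-contractible loop. Hence all the slopes lie in one interval $[i,i+1]$ with $i\in\zZ$, and $i$ is constant on each component of the fixed set. The shear $(x,y)\mapsto(x,x+y)$ preserves the fixed set and increases $i$ by $1$. So the fixed set is empty or disconnected.
\end{proof}

\section{Proof of Theorem~\ref{theo:retract}}\label{sec:retract}
We attach a canonical disk to each map that is not essentially $3$-connected. Adding or removing an arc along the boundary of this disk then pairs up all the unwanted cells.

\subsection{Maximal lenses}
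For $j\in\{1,2\}$, a \emph{$j$-lens} of $M$ is a closed disk of the universal cover, with a vertex in its interior, whose boundary passes through exactly $j$ vertices and does not meet $\Minf$ elsewhere. These vertices cut the boundary into $j$ \emph{sides}. Lenses are considered up to isotopy relative to the marked points. If $M\subset M'$, then a lens of $M'$ is a lens of $M$.

Let $R$ be a finite non-empty set of edges of $\Minf$, seen as a set of faces of $\Qinf$. Let $\partial R$ be the set of edges of $\Qinf$ having a face of $R$ on exactly one side. It is a non-empty edge-disjoint union of cycles. If $R$ is the set of edges inside a $j$-lens then $|\partial R|\leq 2j$. So by Claim~\ref{claim:angular}, $M$ is essentially $3$-connected iff it has no lens. As in the study of maximal hexagons in~\cite{BFL}, we use the inequality
\begin{equation}\label{eq:submod}
|\partial(R\cup R')|+|\partial(R\cap R')|\leq|\partial R|+|\partial R'|.
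\end{equation}

Fix an order on $P$ and a lift $\tilde x$ of each $x\in P$. Assume that $M$ has a lens. Let $j$ be minimal such that it has a $j$-lens, and let $x$ be the first point such that $\tilde x$ is interior to a $j$-lens. By Claim~\ref{claim:angular} we have $|\partial R|\geq 2j$ for every $R$, with equality only if $R$ is the interior of a cycle. There are finitely many cycles of length $2j$ up to deck transformations. So among the sets with $|\partial R|=2j$ containing all edges at $\tilde x$ there is one of largest size, which we now denote by $R$. By~\eqref{eq:submod},
\begin{equation}\label{eq:max}
\text{if }|\partial R'|=2j\text{ and }R'\cap R\neq\emptyset,\text{ then }R'\subset R.
\end{equation}
Hence $R$ is unique, and it forms a $j$-lens $L=L(M)$ that contains every $j$-lens around $\tilde x$. A non-trivial deck transformation preserves no finite set of edges, so~\eqref{eq:max} also shows that the translates of $L$ have disjoint interiors. In particular the number $v$ of vertices interior to $L$ is at most $n$.

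The \emph{type} of $M$ is the triple $(j,x,-v)$, and types are ordered lexicographically. If $M\subset M'$ both have lenses, then the type of $M$ is at most that of $M'$. In case of equality we have $L(M')\subset L(M)$, with the same interior vertices and hence the same boundary vertices. No marked point lies between the two boundaries, so $L(M')=L(M)$.

\subsection{Pairing the cells}
Choose in advance one side of every disk that can occur as a lens. The chosen side of $L(M)$ joins two distinct corners of a face, so it projects to an arc $\alpha$ compatible with $M$. We let $M^+=M\cup\{\alpha\}$ and $M^-=M\setminus\{\alpha\}$.

\begin{lemma}\label{lem:pair}
Both $M^+$ and $M^-$ are maps. They have the same type, the same maximal lens $L$, and the same face-width.
\end{lemma}
\begin{proof}
Assume first that $\alpha\notin M$. Draw each lift of $\alpha$ just inside the corresponding translate of $L$. These translates have disjoint interiors, so $L$ is still a lens of $M^+$. Every lens of $M^+$ is a lens of $M$, so the type and the maximal lens are unchanged.

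Assume now that $\alpha\in M$. Let $f$ be the face of $\Minf$ containing the chosen side, and let $e$ be the edge isotopic to this side. The quadrangle of $e$ contains the two edges of $\partial R$ at $f$. Hence $|\partial(R\cup\{e\})|\leq 2j$, and $e\in R$ by maximality. The other black node $f'$ of this quadrangle is interior to $L$. Indeed, if $j=1$ then $e$ is a loop separating $f'$ from $f$. If $j=2$ then $\Qinf$ is simple, so $f'\neq f$, and $f'\in\partial R$ would force $\partial R$ to be the contour of the quadrangle. On the other hand $f$ is interior to no translate of $L$. So $\alpha$ is incident to two distinct faces of $M$, and $M^-$ is a map.

The disk $L$ is a lens of $M^-$, with edge-set $R_0=R\setminus\{e\}$. Let $j'$, $R'$, $L'$ be the data attached to $M^-$, and let $\gamma$ be a deck transformation. In $M^-$, every non-empty $I\subset\gamma R_0$ satisfies $|\partial I|\geq 2j$. Otherwise $j=2$ and $I$ would give a $1$-lens inside $\gamma L$, which can be drawn away from the lifts of $\alpha$ and is thus a $1$-lens of $M$. So if $\gamma R_0$ meets $R'$, then~\eqref{eq:submod} gives $|\partial(R'\cup\gamma R_0)|\leq 2j'$, whence $\gamma R_0\subset R'$. Each translate of $L$ is therefore inside $L'$ or has its interior outside $L'$. It follows that $L'$ is a lens of $M$, so $M$ and $M^-$ have the same type and $L'=L$.

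Finally, in the angular map of $M^-$ the lens $L$ is bounded by a cycle of length at most $4$. By bipartiteness, a path through its interior can be replaced by a path along this cycle that is no longer. So some shortest non-contractible closed walk avoids the interior of the projection of $L$, where $\alpha$ can be drawn. This gives $\fw(M^+)\leq\fw(M^-)$, and the reverse inequality is clear.
\end{proof}

By Lemma~\ref{lem:pair}, the maps of face-width at least $r$ that have a lens are partitioned into pairs $\{M^-,M^+\}$, the cell $M^+$ being a facet of the cell $M^-$. We add these pairs to $\cF_r$ by decreasing type, and for a given type by increasing dimension. A proper face of $M^-$ other than $M^+$ has no lens, or has a larger type, or has the same type and the same lens. In the last case it belongs to a pair of smaller dimension. In all cases it has already been added. So each of the finitely many stages consists of independent elementary expansions, which proves Theorem~\ref{theo:retract}.

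We can also justify that a cell outside $\cF_r$ has a vertex outside $\cF_r$. If $M$ has a lens, add to $M$ the sides of $L(M)$. If $\fw(M)<r$, add the arcs along a shortest non-contractible cycle of $Q$, which visits each face at most once. No triangulation containing the resulting map is in $\cF_r$.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}
From now on $r\geq2$ is fixed, and $W(P)$ is the space of weightings whose support has face-width at least $r$. By Lemma~\ref{lem:fill} and Theorem~\ref{theo:retract}, it is homotopy equivalent to $\cF_r(S,P)$.

The plan is the following. A sphere in $W(P)$ is easily contracted if new marked points may be added (Section~\ref{sec:end}). We then get rid of the new points one at a time (Section~\ref{sec:handover}). For this we deform the contraction so that at every parameter some marked point is isolated, and we let that point take over the role of the new one.

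\subsection{Operations that free a vertex}
An \emph{operation} on an arc system $G$ is of one of two kinds:
\begin{itemize}
\item the \emph{removal} of a marked point $a$, which deletes all arcs at $a$ and has \emph{support} $\{a\}$;
\item the \emph{contraction} of an arc of $G$ with distinct ends $a$ and $b$, which has support $\{a,b\}$.
\end{itemize}
In both cases we say that the operation \emph{frees} $a$ (for each arc, the end $a$ is chosen in advance). A set $X$ of operations is \emph{admissible} for $G$ if their supports are pairwise disjoint and the graph $G\cdot X$ obtained by performing them has face-width at least $r$. The admissible sets form a simplicial complex $\cC(G)$, and $G\subset G'$ implies $\cC(G)\subset\cC(G')$.

\begin{proposition}\label{prop:spare}
If $M$ is a map of face-width at least $r$ with at least $Cr^2(g+k)$ vertices, then $\cC(M)$ is $k$-connected.
\end{proposition}

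We prove this in Section~\ref{sec:spare}.

\subsection{Three deformations}
Following~\cite{Hatcher}, we picture a weighting by thickening each arc into a band of parallel leaves, whose transverse measure is the weight. After moving leaves, we recover a weighting by adding up isotopic bands and discarding empty loops. We use three deformations of a weighting with support $G$, each parametrized by a time in $[0,1]$.

\emph{Erasing at $a$.} The weights of the arcs at $a$ decrease linearly to $0$.

\emph{Sliding along an arc $\beta$ from $a$ to $b\neq a$.} This is defined if $\beta\in G$, and also if $\beta$ is compatible with $G$ and $b$ is isolated. First, the weight of $\beta$ is increased by the total measure of the ends of leaves at $a$. Next, turning around $a$ from $\beta$, the ends of the other leaves are taken one after the other and prolonged alongside $\beta$ up to $b$. Only $\beta$ is then left at $a$, and we erase it.

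\emph{Pushing along an arc $\beta$ from $q$ to $p\neq q$.} This is defined if $q$ is isolated. The leaves are put in minimal position with $\beta$. Their crossings with $\beta$ are then moved, one after the other, along $\beta$ and across $q$.

As for Hatcher's flow, these deformations are continuous in the weighting and the time. Indeed, for a fixed system the new weights are piecewise linear in the old weights and the measure already moved, and the formulas agree when some weights vanish. The following properties are immediate, graphs being compared up to doubled edges and empty loops.
\begin{itemize}
\item Erasing and sliding end with $a$ isolated, and do nothing if $a$ is isolated at the start. Isolated points other than $b$ remain isolated.
\item At all times during sliding, the support has $(G\cup\beta)/\beta$ as a minor on $S$. If $b$ is isolated at the start, this minor is isotopic to $G$ in $S$.
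\item Pushing does not change the graph up to isotopy in $S$, isolated points remain isolated, and the final support is compatible with $\beta$.
\end{itemize}

For an operation $o$, let $\Phi^o$ be the erasing at $a$ if $o$ removes $a$, and the sliding along $\beta$ from $a$ to $b$ if $o$ contracts $\beta$.

\begin{claim}\label{claim:flow}
If $X$ is admissible for the support $G$ of a weighting and $o\in X$, then $X\setminus\{o\}$ remains admissible all along $\Phi^o$.
\end{claim}
\begin{proof}
The arcs contracted by $X\setminus\{o\}$ avoid the support of $o$, so they stay in place. Performing $X\setminus\{o\}$ at any time gives a graph that has $G\cdot X$ as a minor.
\end{proof}

\subsection{Getting rid of a marked point}\label{sec:handover}
Let $P'=P\cup\{p\}$ with $p\notin P$, and let $W_p\subset W(P')$ be the subspace where $p$ is isolated.

\begin{lemma}\label{lem:handover}
Assume that $|P|\geq Cr^2(g+k)$, and let $B$ be a ball of dimension at most $k+1$. If a continuous function $\partial B\to W_p$ extends to $B$ with values in $W(P')$, then it extends to $B$ with values in $W_p$.
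\end{lemma}
\begin{proof}
Let $V\subset W(P')$ be the subspace where the removal of $p$ is admissible. It comes from an increasing family, and erasing at $p$ retracts it onto $W_p$. So it is enough to deform the given extension $\varphi$ into $W_p$, in such a way that $\partial B$ stays in $V$.

\emph{Step 1: choosing operations.} We apply Lemma~\ref{lem:fill} to both $W(P')$ and $V$, and then simplicial approximation. We may thus assume that $B$ is triangulated, and that on each open simplex $\sigma$ the support of $\varphi$ is a fixed map $M_\sigma$, with $M_\tau\subset M_\sigma$ when $\tau$ is a face of $\sigma$. We construct a continuous function $h$ from $B$ to the simplex spanned by all operations, such that $h(\sigma)\subset\cC(M_\sigma)$. On $\partial B$ it is constant, equal to the removal of $p$. It is extended by induction on the dimension of $\sigma$. This is possible because $h(\partial\sigma)$ lies in $\cC(M_\sigma)$, which is $k$-connected by Proposition~\ref{prop:spare}.

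For an operation $o$, let $\Omega_o$ be the open subset of $B$ where the coordinate of $h$ along $o$ is positive. Finitely many of these sets are non-empty, and they cover $B$. For every $t\in B$, the set $\{o:t\in\Omega_o\}$ is admissible for $\varphi(t)$.

\emph{Step 2: isolating some point at every parameter.} Choose continuous functions $\lambda_o:B\to[0,1]$, with closed support in $\Omega_o$, such that the interiors of the sets $\{\lambda_o=1\}$ cover $B$. Take the operations one after the other in a fixed order, and at each $t$ run $\Phi^o$ up to time $\lambda_o(t)$. By Claim~\ref{claim:flow} this is a well-defined homotopy in $W(P')$. On $\partial B$ it is the complete erasing at $p$. Where $\lambda_o=1$, the point freed by $o$ becomes isolated. It remains so, since the other operations used there have supports disjoint from that of $o$.

We may therefore assume that $\varphi(\partial B)\subset W_p$, and that $B$ is covered by open sets $O_q$, for $q\in P'$, such that $q$ is isolated on $O_q$.

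\emph{Step 3: handing over.} For each $q\in P$ fix an arc $\beta_q$ between $q$ and $p$. On the weightings where $q$ is isolated, let $H^q$ be the pushing along $\beta_q$ from $q$ to $p$, followed by the sliding along $\beta_q$ from $p$ to $q$. This deformation stays in $W(P')$ and ends with $p$ isolated. Every isolated point other than $q$ remains isolated throughout, and this includes $p$.

Choose continuous functions $\mu_q:B\to[0,1]$, for $q\in P'$, with closed support in $O_q$ and such that the sets $\{\mu_q=1\}$ cover $B$. Take the points $q\in P$ one after the other, and at each $t$ run $H^q$ up to time $\mu_q(t)$. When the turn of $q$ comes it is still isolated on $O_q$, so this is well defined. At each $t$, either $p$ is isolated from the start, or some $H^q$ is run to its end. In both cases $p$ is isolated when the process stops. On $\partial B$ it is isolated throughout.
\end{proof}

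\subsection{End of the proof}\label{sec:end}
Let $B$ be a ball of dimension at most $k+1$ (dimension $0$ accounts for non-emptiness), and let $f:\partial B\to W(P)$ be continuous. By compactness $f(t)=\sum_if_i(t)\,\alpha_i$ for finitely many arcs $\alpha_i$. We draw them as geodesics of a hyperbolic metric on $S\setminus P$, so that compatible arcs are disjoint. Let $T$ be a simplicial triangulation of $S$ of face-width at least $r$, with vertex-set $P''\supset P$, in which each $\alpha_i$ is a path of edges. Let $\alpha_i'$ be a close parallel copy of $\alpha_i$, with the same ends, that avoids $P''\setminus P$. In $W(P'')$ consider
\[
f'(t)=\sum_if_i(t)\,\alpha'_i,\qquad f''(t)=\sum_if_i(t)\sum_{e\subset\alpha_i}e,\qquad w=\sum_{e\in T}e.
\]
The straight-line homotopies from $f'$ to $f''$, and from $f''$ to the constant $w$, stay in $W(P'')$. So $f'$ extends to $B$.

All points of $P''\setminus P$ are isolated in $f'$. Let $p$ be one of them. By Lemma~\ref{lem:handover}, $f'$ has an extension to $B$ in which $p$ is isolated. We compose it with the continuous function that forgets $p$, which preserves the face-width. Repeating this for every point of $P''\setminus P$, we obtain an extension of $f$ to $B$ in $W(P)$. This proves Theorem~\ref{theo:main}.

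\section{Proof of Proposition~\ref{prop:spare}}\label{sec:spare}
Let $M$ be as in the statement, with angular map $Q$. We show that $M$ has many disjoint parts, each carrying an operation that remains admissible whatever is done elsewhere. Such parts are found around vertices that are far apart (Section~\ref{sec:far}). If there are few such vertices, they are found in disks with a short boundary (Sections~\ref{sec:disk} and~\ref{sec:cut}).

\subsection{Zones}
A \emph{zone} is a set $A$ of vertices, together with an operation $o$ supported in $A$, such that $Y\cup\{o\}$ is admissible for every admissible set $Y$ whose supports avoid $A$. We put $N=2k+3$.

\begin{lemma}\label{lem:zones}
If $M$ has $N$ pairwise disjoint zones, then $\cC(M)$ is $k$-connected.
\end{lemma}
\begin{proof}
Let $(A_i,o_i)$ be the zones. To an admissible set we can add, one at a time, all the $o_i$ whose zones it does not meet. In particular the $o_i$ span a simplex. Let $y=\sum_oy_o\,o$ be a point of the $k$-skeleton, let $\epsilon=1/(k+2)$, and put
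\[
y'=\sum_o\max(0,y_o-\epsilon)\,o,\qquad
y''=\sum_i\max\Big(0,\ \epsilon-\max_{o\text{ meets }A_i}y_o\Big)\,o_i.
\]
We have $y'\neq0$, and $y''\neq0$ because the operations in $y$ meet at most $2k+2$ zones. If $o_i$ appears in $y''$, then no operation in $y'$ meets $A_i$. So after normalization, the segments from $y$ to $y'$, from $y'$ to $y''$, and from $y''$ to $o_1$ lie in $\cC(M)$. Hence the inclusion of the $k$-skeleton is null-homotopic.
\end{proof}

We read admissibility on $Q$ as follows. Let $\Delta$ be a set of diagonals, at most one in each face. A \emph{$\Delta$-walk} uses edges of $Q$ and diagonals in $\Delta$, and its \emph{length} is the number of edges of $Q$ that it uses. Closed $\Delta$-walks have even length. We call $\Delta$ \emph{safe} if every non-contractible closed $\Delta$-walk has length at least $2r$.

For a set $X$ of operations with disjoint supports, let $\Delta(X)$ consist of the white diagonals of the contracted edges and the black diagonals of the edges at the removed vertices. A curve meeting $M\cdot X$ in $i$ points can be deformed into a closed $\Delta(X)$-walk of length at most $2i$, and conversely. Hence $X$ is admissible iff $\Delta(X)$ is safe.

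Let $Z$ be a maximal set of white nodes at pairwise distance more than $4r+4$ in $Q$.

\subsection{Zones around distant vertices}\label{sec:far}

\begin{lemma}\label{lem:far}
If $|Z|\geq N+g$, then $M$ has $N$ pairwise disjoint zones.
\end{lemma}
\begin{proof}
Let $x\in Z$, and assume that no admissible operation has $x$ in its support. Let $\Delta$ be a maximal safe set of black diagonals of edges at $x$. Since $x$ cannot be removed, some edge $e$ at $x$ has $e^*\notin\Delta$. By maximality, there is a non-contractible cycle $\beta$ of length at most $2r-2$, made of $e^*$, of edges of $Q$ and of diagonals in $\Delta$.

This cycle avoids the ends of $e$. Otherwise we could cut it at such an end, and close up the two parts by sides of the quadrangle of $e$. This would give two closed $\Delta$-walks of length less than $2r$, one of them non-contractible. So $\beta$ meets $e$ exactly once, at the centre $c$ of the quadrangle. The loops of $M$ are contractible since $r\geq2$, hence $e$ is not a loop. As $e$ cannot be contracted, there is a non-contractible cycle $\alpha$ of length at most $2r-2$, made of $e$ and of edges of $Q$.

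We claim that $\alpha$ and $\beta$ have no common node (this is the usual three-path argument~\cite{MT}). If they share a node $z$, then $\alpha$ splits into two non-homotopic paths $\alpha_1,\alpha_2$ from $c$ to $z$, and $\beta$ into two non-homotopic paths $\beta_1,\beta_2$. Up to exchanging $\beta_1$ and $\beta_2$, the path $\alpha_i$ is not homotopic to $\beta_i$ for both values of $i$. In each closed curve $\alpha_i\beta_i^{-1}$, replace the two half-diagonals at $c$ by a side of the quadrangle. We obtain two non-contractible closed $\Delta$-walks of total length at most $4r-2$, a contradiction.

So $\alpha$ and $\beta$ cross exactly once. All their nodes are within distance $2r$ of $x$, hence the pairs $(\alpha,\beta)$ attached to distinct points of $Z$ are disjoint. A surface of genus $g$ carries at most $g$ such pairs. Therefore at least $N$ points $x\in Z$ lie in the support of an admissible operation $o$.

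For such a point, let $A$ be the set of vertices within distance $2r+2$ of $x$. These sets are pairwise disjoint. Let $Y$ be admissible with supports avoiding $A$. The diagonals of $\Delta(Y)$ have their ends at distance at least $2r+3$ from $x$, and those of $\Delta(\{o\})$ at distance at most $2$. So a closed walk using both kinds has length more than $2r$, and $Y\cup\{o\}$ is admissible. Thus $(A,o)$ is a zone.
\end{proof}

\subsection{Operations inside a disk}\label{sec:disk}
Let $D$ be a bipartite quadrangulated closed disk, bounded by a simple cycle of length $b$. A set $\Delta$ of diagonals of $D$, at most one per face, is \emph{harmless} if no $\Delta$-walk between two boundary nodes is shorter than their distance in $D$.

\begin{lemma}\label{lem:disk}
Assume that $D$ has at least $b^2/4$ interior white nodes. Then there is a harmless white diagonal joining two distinct interior nodes, or an interior white node such that the black diagonals of its incident faces form a harmless set.
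\end{lemma}
\begin{proof}
Take a harmless set $\Delta$ of maximum size, and among those, one with fewest white diagonals.

\emph{The white diagonals in $\Delta$ form a forest.} Assume that $e$ lies on a cycle of white diagonals of $\Delta$, and replace $e$ by $e^*$. A path between boundary nodes that enters this cycle through $e^*$ later reaches a node of the cycle, using at least one edge. This part can be replaced by one side of the quadrangle of $e$, followed by the other diagonals of the cycle. The same holds for a path in the reverse direction. So the new set is harmless, a contradiction.

\emph{Fewer than $b^2/8$ faces have no diagonal in $\Delta$.} In each such face, draw two crossing segments joining the midpoints of opposite sides. In each other face, draw two disjoint segments joining midpoints of sides, parallel to its diagonal. The segments form $b/2$ open strands and some closed ones. The least length of a $\Delta$-walk between two nodes is the least number of times that a path between them crosses the strands. Adding a diagonal to $\Delta$ amounts to smoothing a crossing.

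If no strand crosses itself and no two strands cross twice, then there are at most $\binom{b/2}{2}$ crossings, as wanted. Otherwise some disk is bounded by one piece of strand (a monogon) or by two (a bigon). Take such a disk $K$, minimal for inclusion. By Steinitz's argument~\cite[Sect.~13.1]{Gru}, the corners of $K$ are convex, and every piece of strand entering $K$ is simple and runs from one side to the other: any other piece would cut out a smaller monogon or bigon. In particular no strand enters a monogon.

Smooth a corner $c$ of $K$ so as to join $K$ with the opposite quadrant. Consider a path that enters $K$ through this opening, and leaves it at a point $y$ of a side. It crosses this side, as well as every piece of strand that meets this side between $c$ and $y$. The path that crosses once next to $c$, and then follows the outside of $K$ up to $y$, has no more crossings and does not use the opening. So the smoothing is harmless, contradicting the maximality of $\Delta$.

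\emph{Conclusion.} The faces with no diagonal are incident to fewer than $b^2/4$ white nodes. So there is an interior white node $a$ all of whose faces have a diagonal in $\Delta$. If one of them is a white diagonal to another interior node, we are done. Otherwise at most one of them is white. Indeed, two white diagonals from $a$ to the boundary would form a cycle, or a walk of length $0$ between distinct boundary nodes. The black nodes around $a$ are then all joined by $\Delta$-walks of length $0$. So the black diagonals around $a$ form a harmless set.
\end{proof}

\subsection{Cutting the surface into disks}\label{sec:cut}
By Lemmas~\ref{lem:zones} and~\ref{lem:far}, the next statement completes the proof of Proposition~\ref{prop:spare}.

\begin{lemma}
If $|Z|<N+g$, then $M$ has $N$ pairwise disjoint zones.
\end{lemma}
\begin{proof}
We use a tree--cotree decomposition~\cite{Epp}. By maximality of $Z$, every node is within distance $\ell=4r+5$ of $Z$. So $Q$ has a spanning forest with $|Z|$ trees, each of depth at most $\ell$. The duals of the other edges form a connected graph on the faces of $Q$, in which we choose a spanning tree $T$. By Euler's formula, exactly $|Z|+2g-1$ edges of $Q$ are neither in the forest nor dual to an edge of $T$.

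Let $\rho=8000r^2$. The tree $T$ has maximum degree at most $4$. Root it at a leaf, repeatedly cut off a minimal rooted subtree with at least $\rho$ faces, and merge the remainder with the last subtree cut. This partitions $T$ into subtrees, each having between $\rho$ and $4\rho$ faces. The faces of $Q$ are at least as many as the vertices of $M$. So the number $m$ of subtrees satisfies
\[
m\geq\frac{Cr^2(g+k)}{4\rho}\geq 9(g+k)\geq 2N+3g\geq|Z|+2g.
\]

Gluing the faces of a subtree along its dual edges gives a polygon. Call a side of this polygon \emph{special} if it is not on an edge of the forest. The total number of special sides is $2(m-1)+2(|Z|+2g-1)<4m$. Hence at least $m/2\geq N$ polygons have at most $7$ special sides. Consider one of them. Between two consecutive special sides, its boundary follows a walk in the forest. As long as this walk backtracks, we glue together the two sides concerned. What remains of the walk is a path in the forest, of length at most $2\ell$. We obtain a quadrangulated disk $D$, mapped to $S$, with boundary length
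\[
b\leq7(2\ell+1)\leq100r.
\]
A node interior to $D$ has all its corners in $D$. So the interior nodes of these disks are distinct nodes of $Q$, and they keep their degrees.

If $D$ has $f$ faces, then by Euler's formula it has $f-b/2+1$ interior nodes. At most $2f/3$ of them are black, since the faces of $M$ have degree at least $3$. So the set $A$ of interior white nodes satisfies
\[
|A|\geq\rho/3-50r\geq2500r^2\geq b^2/4.
\]
Lemma~\ref{lem:disk} provides a contraction or a removal $o$, supported in $A$, such that $\Delta(\{o\})$ is harmless in $D$.

It remains to check that $(A,o)$ is a zone. Let $Y$ be admissible with supports avoiding $A$, and consider a non-contractible closed $\Delta(Y\cup\{o\})$-walk. We reroute each black diagonal of $\Delta(Y)$ through the corresponding removed vertex, and we count all edges of $Q$ at vertices removed by $Y$ as having length $0$. This convention does not change the minimum length of a non-contractible closed walk.

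The walk is not confined to the interior nodes of $D$, since it is not contractible. Cut it at each node that is not interior to $D$. A piece that uses an interior node, or a diagonal of $\Delta(\{o\})$, comes from a $\Delta(\{o\})$-walk of $D$ between boundary nodes. Replace it by a shortest path of $D$ with the same ends. This preserves the homotopy class, and it does not increase the number of edges, by harmlessness. In the piece, only the first and last edges can have length $0$, and this happens when the corresponding end is removed by $Y$. The new path is trivial, or it also has edges of length $0$ at these ends. So the length does not increase either.

The resulting walk uses no diagonal of $\Delta(\{o\})$. Since $Y$ is admissible, it has length at least $2r$. Hence $Y\cup\{o\}$ is admissible.
\end{proof}

\end{document}
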